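\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{remark}{\sc Remark}

\def\os{\Omega_0^s}
\def\of{\Omega_0^f}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\CC{\mathcal C}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A quasilinear elastic solid in a viscous fluid]
{A short proof of well-posedness for quasilinear elastodynamics coupled to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coutand and Shkoller proved that the motion of a St.~Venant-Kirchhoff solid
inside a viscous incompressible fluid exists and is unique for a short time.
We give a short, self-contained proof of their theorem. The solution is found
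by a contraction, with no regularization of the solid. The underlying linear
problem is treated with one energy identity and one elliptic lemma, and its
higher regularity follows by induction on the number of time derivatives.
The same argument covers their optimal class of initial data.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the theorem of Coutand and Shkoller \cite{CS06} on the local
existence and uniqueness of strong solutions for a nonlinear elastic solid
immersed in a viscous incompressible fluid. The solid obeys the
St.~Venant-Kirchhoff law and has no damping. The fluid obeys the Navier-Stokes
equations. Velocity and traction are continuous across the moving interface.

The problem with a linearly elastic solid was solved in \cite{CS05}, and the
regularity required of its data was later lowered in \cite{KT,RV,BGT}. For the
quasilinear solid, the proof in \cite{CS06} adds an artificial viscosity and
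solves the resulting system by the scheme of \cite{CS05}. It then derives
estimates independent of that viscosity, including estimates of three
tangential derivatives along the interface, and passes to the limit.
Uniqueness and the optimal class of data each require a further argument.

The works closest to ours are those of Boulakia and Guerrero
\cite{BG10,BG17}, where the fluid is compressible, and of Abbas and Mourad
\cite{AM}. The latter treat an incompressible fluid and a quasi-incompressible
solid, under other boundary and compatibility conditions, through an auxiliary
problem and two successive fixed points. We take two ideas from these papers.
The first is to write the elastic stress as
$\int_0^tP'(\nabla\eta)\nabla v$ and freeze only $P'(\nabla\eta)$, which loses
no derivative. The second is to recover spatial regularity from time
regularity, by elliptic estimates in the two phases.

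Our simplification is to do all of the linear analysis at the lowest order.
It has three parts.
\begin{enumerate}
\item We prove one energy estimate, for the first time derivative, allowing
an inhomogeneous stress and divergence. It serves for the linear existence
theory, for the contraction, and for uniqueness.
\item We regard the solid as a Dirichlet problem and the fluid as a traction
problem. The Dirichlet datum is the \emph{time integral} of the fluid
velocity, so on a short interval the coupled problem is a small perturbation
of a triangular one with constant coefficients. A Neumann series gives all the
spatial regularity.
\item The time derivative of a solution solves the same linear problem, up to
one small commutator. Two steps of induction reach the required class.
\end{enumerate}
Thus no tangential derivative is estimated, the three times differentiated
system is never written, and neither the solid, the coefficients, nor the data
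are regularized.

Several other devices are borrowed. Induction on time derivatives, and
contraction in a low norm on a ball of a high norm, go back to Kato \cite{Kato}
and Dafermos and Hrusa \cite{DH}; see \cite{SK} for nonlinear Neumann
conditions. Penalizing the constraint and integrating the pressure term by
parts in time come from \cite{CS05}. Proving strong continuity by averaging in
time is in the spirit of Strauss \cite{Strauss}. No result of these papers is
used. We rely only on the classical facts recalled in Section~\ref{prelim}.

Sections \ref{lagr}--\ref{thm} state the problem and the theorem.
Sections \ref{energy}, \ref{space} and \ref{time} carry out the three parts
above. Existence is proved in Section~\ref{exist} and uniqueness in
Section~\ref{unique}. In Section~\ref{data} we check that our theorem contains
both the main theorem of \cite{CS06} (Theorem~5.1 there) and its version with
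optimal data (Theorem~12.1). The variant with an incompressible solid
\cite[Section~13]{CS06} is not considered. Numbers quoted from \cite{CS06}
refer to the arXiv version.

\section{Lagrangian formulation of the problem}\label{lagr}

Let $\Omega\subset\R^3$ be a bounded domain of class $H^4$, meaning that its
boundary is locally flattened by $H^4$ diffeomorphisms. The solid initially
occupies a nonempty open set $\os$ of class $H^4$ with
$\overline{\os}\subset\Omega$. It has finitely many components, at positive
distance from each other. We set $\of=\Omega\setminus\overline{\os}$ and
$\Gamma_0=\partial\os$, and fix $\nu,\lambda,\mu>0$.

The elastic stress associated with a deformation gradient $\mathsf F$ is
\[
P(\mathsf F)=\mathsf F\,(\lambda(\tr\mathsf C)I+2\mu\mathsf C),
\qquad \mathsf C=\mathsf F^T\mathsf F-I .
\]
It is the gradient of $\frac\lambda4(\tr\mathsf C)^2+\frac\mu2|\mathsf C|^2$,
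so its derivative $P'(\mathsf F)$ is a symmetric operator on matrices. We have
$P(I)=0$, and $A_0=P'(I)$ satisfies $A_0H:H\ge\mu|H+H^T|^2$.

The unknowns are the Lagrangian velocity $v$ on $\Omega$ and the pressure $q$
on $\of$. Put $\eta=\mathrm{Id}+\int_0^tv$, $b=\operatorname{Cof}\nabla\eta$,
and
\[
\Sigma=\begin{cases}\nu\nabla v\,b^Tb-qb&\text{in }\of,\\
P(\nabla\eta)&\text{in }\os,\end{cases}
\qquad
F=\begin{cases}f_f\circ\eta&\text{in }\of,\\ f_s&\text{in }\os,\end{cases}
\]
where $f_f$ and $f_s$ are given forces. The problem is
\begin{subequations}\label{nsl}
\begin{alignat}{2}
v_t-\Div\Sigma&=F&\quad&\text{in }(0,T)\times\Omega,\label{nsl.a}\\
b:\nabla v&=0&&\text{in }(0,T)\times\of,\label{nsl.b}\\
v(t)\in H^1_0(\Omega;\R^3),\quad v(0)&=u_0.\label{nsl.c}
\end{alignat}
\end{subequations}
Here $\Div$ is the distributional divergence in the whole of $\Omega$, while
$\dv$ will denote the divergence within a phase. When $\Sigma$ is $H^1$ in
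each phase, \eqref{nsl.a} consists of the two momentum equations and the
continuity of $\Sigma N$ across $\Gamma_0$, where $N$ is the unit normal.
Hence \eqref{nsl} is the system (3.2) of \cite{CS06}, whose matrix $a$ is our
$b^T$.

\section{Notation and conventions}\label{not}

We write $V=H^1_0(\Omega;\R^3)$, $Q=L^2(\of)$ and $Ju(t)=\int_0^tu$. The symbol
$H^k$ without a domain denotes functions that are $H^k$ in each phase where
they are defined, with no matching across $\Gamma_0$. Its norm is
$\|\cdot\|_k$, and $(\cdot,\cdot)$ is the $L^2$ product. A subscript $f$ or $s$
restricts a norm or a product to one phase, and $1_f$ is the indicator of
$\of$. We abbreviate $C([0,T];H^k)$ to $CH^k$, and similarly for $L^pH^k$.
Suprema are over $[0,T]$. We always have $T\le1$, and constants do not depend
on $T$.

Set
\[
[u]_k(t)=\sum_{n=0}^k\|\partial_t^nu(t)\|_{k-n},\qquad
|u|_k=\sum_{n=0}^k\Big(\|\partial_t^nu(0)\|_{k-n}
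+\int_0^T\|\partial_t^{n+1}u\|_{k-n}\Big),
\]
and let $|u|_k'$ be the second sum with the term $n=k$ omitted. Thus
$\sup[u]_k\le|u|_k$. In three dimensions $H^i\cdot H^j\subset H^{i+j-2}$ for
integers $i,j\le2$ with $i+j\ge2$, and $H^3\cdot H^j\subset H^j$ for
$0\le j\le3$. The Leibniz rule gives, for $k\le2$,
\begin{equation}\label{prod}
\begin{gathered}
{}[cu]_k\le C[c]_2[u]_k,\qquad |cu|_k\le C|c|_2|u|_k,\\
|cu|'_k\le C|c|'_2|u|'_k,\qquad [cu]_3\le C[c]_3[u]_3 .
\end{gathered}
\end{equation}

In the next three definitions, every function under a supremum is required to
be continuous in time with values in the indicated space. The energy space
$\E$ consists of pairs $U=(v,q)$, with norm
\[
\|U\|_\E=\sup(\|v_t\|_0+\|v\|_1+\|q\|_0)+\|\nabla v_t\|_{L^2L^2,f}.
\]
For $m=2,3,4$, the space $E^m$ consists of triples $W=(u,p,\xi)$, with $u,p$
defined in $\of$ and $\xi$ in $\os$, and
\[
\|W\|_{E^m}=\sup(\|u\|_m+\|p\|_{m-1}+\|\xi\|_m)+\sup\|\xi_t\|_{m-1}.
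\]
A pair $U$ is identified with the triple $(v|_{\of},q,Jv|_{\os})$. Finally,
\[
\|U\|_{X^0}=\|U\|_\E+\|U\|_{E^2},\qquad
\|U\|_{X^k}=\|U\|_{E^{k+2}}+\|U_t\|_{X^{k-1}}\quad(k=1,2).
\]
Explicitly, $U\in X^k$ means that
\begin{equation}\label{Xk}
\begin{aligned}
&\partial_t^nJv\in CH^{k+2-n}&&\text{in both phases, }0\le n\le k+2,\\
&(\partial_t^nv,\partial_t^nq)\in CH^{k+2-n}\times CH^{k+1-n}
&&\text{in }\of,\ 0\le n\le k,\\
&\partial_t^{k+1}\nabla v\in L^2L^2&&\text{in }\of .
\end{aligned}
\end{equation}
For velocities alone we use the norm
\[
\|v\|_{(k)}=\operatorname{ess\,sup}[Jv]_{k+2}
+\big\|[\nabla v]_{k+1,f}\big\|_{L^2(0,T)}\le C\|U\|_{X^k}.
\]

The solution class $Z_T$ of \cite{CS06} consists of the pairs $(v,q)$ with
\begin{equation}\label{ZT}
\begin{aligned}
&v\in L^2(0,T;V),\quad v_{ttt}\in L^\infty L^2,\quad q_{tt}\in L^\infty L^2,\\
&\partial_t^nv\in L^2H^{4-n}(\of),\quad
\partial_t^nJv\in L^\infty H^{4-n}(\os)&&(0\le n\le3),\\
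&\partial_t^nq\in L^2H^{3-n}(\of)&&(0\le n\le2).
\end{aligned}
\end{equation}
Every $U\in X^2$ with $v(t)\in V$ is in $Z_T$, and $\|v\|_{(2)}<\infty$ on
$Z_T$.

\begin{remark}
The list \eqref{ZT} is that of the norm of $Z_T$ in \cite[Section~4]{CS06}.
The auxiliary space $V^4_f(T)$ is printed there with an index range that also
includes $\partial_t^4v\in L^2L^2$. We treat this as a misprint: the term is
absent from the norms, and the proof of \cite[Lemma~7.2]{CS06} says that it is
not controlled in the limit.
\end{remark}

\section{The main theorem}\label{thm}

We call the data \emph{compatible} if there exist
\begin{equation}\label{jets}
\begin{gathered}
w_n\in V\cap H^{4-n}(\of)\cap H^{3-n}(\os),\quad q_n\in H^{3-n}(\of)
\quad(n=0,1,2),\\
w_3\in L^2(\Omega),\qquad w_0=u_0,
\end{gathered}
\end{equation}
with the following property. For $n=0,1,2$, apply $\partial_t^n$ to
\eqref{nsl.a} and \eqref{nsl.b}, set $t=0$, and replace $\partial_t^jv(0)$ and
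$\partial_t^jq(0)$ by $w_j$ and $q_j$; then the resulting equations hold.

\begin{theorem}\label{main}
Let $\Omega$ and $\os$ be as in Section~\ref{lagr}. Let
$f_f\in H^3((0,\bar T)\times\Omega)$ and $f_s\in H^3((0,\bar T)\times\os)$, and
assume that the data are compatible. Then there is $T\in(0,\bar T)$, depending
only on the data, such that \eqref{nsl} has exactly one solution
$(v,q)\in Z_T$. This solution belongs to $X^2$. In particular,
\[
\eta\in C\big([0,T];H^4(\of)\cap H^4(\os)\cap H^1(\Omega)\big).
\]
Each $\eta(t)$ is a bi-Lipschitz homeomorphism of $\overline\Omega$, so no
collision occurs.
\end{theorem}

\section{Preliminary results}\label{prelim}

We use the following classical facts.

(a) On a bounded Lipschitz open set there is an extension operator to $\R^3$
that is bounded on every $H^k$, $k\ge0$ \cite[Chapter~VI]{Stein}. On such a set
Korn's inequality
$\|u\|_1\le C(\|\nabla u+\nabla u^T\|_0+\|u\|_0)$ holds
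\cite[Section~6.3]{Ciarlet}.

(b) The divergence has a bounded linear right inverse from mean-zero functions
in $L^2(\Omega)$ to $V$ \cite[Theorem~III.3.1]{Galdi}. Extending $\psi\in Q$ by
a suitable constant on $\os$, we obtain a bounded linear map
\begin{equation}\label{B}
B:Q\to V,\qquad \dv B\psi=\psi\ \text{ in }\of .
\end{equation}

(c) On a smooth bounded domain, consider the Dirichlet problem for
$\dv(A_0\nabla\xi)=h$. Consider also the Stokes system
$u-\nu\Delta u+\nabla p=h$, $\dv u=g$, with $u=0$ on some components of the
boundary and $\nu\partial_Nu-pN$ prescribed on the others, of which there is at
least one. Let $m\ge2$. Suppose that $h\in H^{m-2}$, $g\in H^{m-1}$, the
Dirichlet datum is in $H^{m-1/2}$, and the traction is in $H^{m-3/2}$. Then the
weak solutions satisfy $\xi,u\in H^m$ and $p\in H^{m-1}$, with the
corresponding estimates. See \cite{ADN}, and \cite{GS} for this traction
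condition.

The next lemma turns smallness into regularity.

\begin{lemma}\label{neumann}
Let $X\subset X'$ be Banach spaces with continuous inclusion. Let $\K$ be a
linear operator, bounded on both, with $\|\K^2\|\le\frac12$ on both. If
$W\in X'$, $W_0\in X$ and $W=W_0+\K W$, then $W\in X$ and
$\|W\|_X\le2(1+\|\K\|_{X\to X})\|W_0\|_X$.
\end{lemma}

\begin{proof}
We have $W=\sum_j\K^jW_0$ in $X'$, and the series converges in $X$.
\end{proof}

For a time-independent triple $W=(u,p,\xi)$, let $\sigma_0(W)$ equal
$\nu\nabla u-pI$ in $\of$ and $A_0\nabla\xi$ in $\os$. Given $F,G$ on $\Omega$
and $g,z$ on $\of$, consider
\begin{equation}\label{static}
\begin{gathered}
1_fu-\Div(\sigma_0(W)+G)=F\ \text{ in }\Omega,\qquad \dv u=g\ \text{ in }\of,\\
u=0\ \text{ on }\partial\Omega,\qquad \xi=z\ \text{ on }\Gamma_0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{staticlem}
For $F,G,g\in L^2$ and $z\in H^1$, problem \eqref{static} has a unique solution
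$W=S(F,G,g,z)\in H^1\times L^2\times H^1$. For $1\le m\le4$, whenever the
right-hand sides are finite,
\begin{align}
\|\xi\|_m&\le C\big(\|F+\dv G\|_{H^{m-2}(\os)}+\|z\|_m\big),\label{S1}\\
\|u\|_m+\|p\|_{m-1}+\|\xi\|_m&\le
C\big(\|F\|_{\max(m-2,0)}+\|G\|_{m-1}+\|g\|_{m-1}+\|z\|_m\big).\label{S2}
\end{align}
\end{lemma}

\begin{proof}
Step 1. The problem is triangular. Test functions in $H^1_0(\os)$ give a
Dirichlet problem for $\xi$, which the Lax-Milgram lemma solves uniquely. Put
$\Pi=A_0\nabla\xi+G$ in $\os$. The functional
$\phi\mapsto(\Pi,\nabla\phi)_s-(F,\phi)_s$ on $V$ vanishes on $H^1_0(\os)$, so
it is a bounded functional of $\phi|_{\of}$. What remains is a Stokes problem
in $\of$ with prescribed traction on $\Gamma_0$. It is uniquely solvable by the
Lax-Milgram lemma and \eqref{B}. This settles $m=1$.

If $m\ge2$ and $\xi\in H^m$, extend $\Pi$ to $\tilde\Pi\in H^{m-1}(\Omega)$.
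The functional above equals
$-(\tilde\Pi,\nabla\phi)_f-(\dv\tilde\Pi,\phi)_f$, and can be included in the
fluid parts of $G$ and $F$. It therefore suffices to extend (c), for $m\le4$,
to boundaries of class $H^4$.

Step 2. Take a boundary point as origin, and a flattening chart $\Psi\in H^4$
with $\Psi(0)=0$ and $\nabla\Psi(0)=I$. As $r\to0$, the maps $\Psi(r\,\cdot)/r$
tend to the identity in $H^4$ of the unit ball. After a dilation, our domain
therefore agrees near $0$ with the image of a fixed smooth domain under a map
that is as close to the identity in $H^4$ as we wish. For the Stokes system we
take this smooth domain to be a shell, with one boundary condition on each
face.

Pulled back to the smooth domain, the weak equations differ from those in (c)
by coefficients that are small in $H^3$. These are small multipliers on $H^j$
for $0\le j\le3$. Lemma~\ref{neumann}, with the spaces of orders $m$ and $1$,
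shows that (c) holds on the image domain. We apply this to a cut-off of the
solution. The terms created by the cut-off are controlled by the norm of order
$m-1$ of the solution. A finite covering and induction on $m$ finish the proof.
\end{proof}

\section{The basic linear problem and its energy estimate}\label{energy}

Let $M,b$ be matrix fields on $[0,T]\times\of$, and let $A$ be a field of
symmetric operators on matrices on $[0,T]\times\os$. With
$\kappa_k=[M_t]_k+[b_t]_k+[A]_k$, assume that
\begin{equation}\label{H}
(M,b,A)(0)=(\nu I,I,A_0),\qquad \kappa_2(0)\le K,\qquad
\sqrt T+\int_0^T\kappa_3\le\delta .
\end{equation}
In Sections \ref{energy}--\ref{time}, constants $C$ depend only on $K$, the
domains and $\nu,\lambda,\mu$. The number $\delta\le1$ is taken small in terms
of the same quantities. From \eqref{H},
\begin{equation}\label{H2}
\begin{gathered}
|M_t|_2+|b_t|_2+|A|_2\le C,\qquad \int_0^T(\|A\|_3+[A_t]_2)\le\delta,\\
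\sup(\|M-\nu I\|_3+\|b-I\|_3+\|A-A_0\|_2)\le\delta .
\end{gathered}
\end{equation}
For $U=(v,q)$ define
\[
\sigma(U)=\nabla v\,M-qb\ \text{ in }\of,\qquad
\sigma(U)=J(A\nabla v)\ \text{ in }\os .
\]
The linear problem with data $d=(F,G,g)$ is
\begin{equation}\label{L}
v_t-\Div(\sigma(U)+G)=F\ \text{ in }\Omega,\qquad
b:\nabla v=g\ \text{ in }\of,\qquad v(t)\in V .
\end{equation}
For $k=0,1,2$ the data are measured by
\[
\|d\|_{Y^k}=|F|_k+|g|_{k+1}+|G|_{k+1,s}+|G|'_{k+1,f}
+\|\partial_t^{k+1}G\|_{L^2L^2,f}.
\]
Note that $\|d_t\|_{Y^{k-1}}\le\|d\|_{Y^k}$. We call $U$ \emph{regular} if
$v\in H^1(0,T;V)\cap H^2(0,T;L^2)$ and $q\in H^1(0,T;Q)$. Elements of $Z_T$ are
regular.

\begin{proposition}\label{energyprop}
Let $d\in Y^0$. Suppose that $(v_0,v_1,p_0)\in V\times L^2\times Q$ satisfies
\eqref{L} at $t=0$ in place of $(v,v_t,q)(0)$. Then \eqref{L} has a solution
$U\in\E$ with $v(0)=v_0$ and
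\begin{equation}\label{EE}
\|U\|_\E\le C\big(\|d\|_{Y^0}+\|v_0\|_1+\|v_1\|_0\big).
\end{equation}
Moreover, every regular solution satisfies \eqref{EE} with $v_0=v(0)$ and
$v_1=v_t(0)$.
\end{proposition}

\begin{proof}
Step 1. \emph{The energy identity.}
Let $\tau(U)$ equal $\nabla v_tM-q_tb$ in $\of$ and $A\nabla v$ in $\os$.
Suppose that a regular pair satisfies
\begin{equation}\label{D}
v_{tt}-\Div(\tau(U)+H)=h,\qquad b:\nabla v_t=r .
\end{equation}
Test with $v_t$. The pressure term is $-(q_t,r)_f$. Move the time derivative
off $q_t$ in this term, and off $\nabla v_t$ in the solid terms. With
\[
e=\tfrac12\|v_t\|_0^2+\tfrac12(A\nabla v,\nabla v)_s+(H,\nabla v)_s-(q,r)_f,
\]
we obtain
\begin{equation}\label{id}
e'+(\nabla v_tM,\nabla v_t)_f
=(h,v_t)-(H,\nabla v_t)_f+(H_t+\tfrac12A_t\nabla v,\nabla v)_s-(q,r_t)_f .
\end{equation}

Step 2. \emph{The estimate.}
A regular solution of \eqref{L} satisfies \eqref{D} with
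\begin{equation}\label{hHr}
h=F_t,\qquad H=G_t+1_f(\nabla v\,M_t-qb_t),\qquad r=g_t-b_t:\nabla v .
\end{equation}
Let $X=\|U\|_\E$, and let $D$ be the sum in parentheses in \eqref{EE}.
Integration in time gives $|v|_0+|\nabla v|_{0,f}\le C(D+\delta X)$. By
\eqref{prod} and \eqref{H2},
\[
\|h\|_{L^1L^2}+\|H\|_{L^2L^2,f}+|H|_{0,s}+|r|_0\le C(D+\delta X).
\]
We integrate \eqref{id} and use \eqref{H2} and Korn's inequality. This gives
\[
\sup(\|v_t\|_0^2+\|v\|_1^2)+\|\nabla v_t\|_{L^2L^2,f}^2
\le C(D^2+DX+\delta X^2).
\]
Next we test \eqref{L} with $Bq(t)$. Since
$(qb,\nabla Bq)_f\ge(1-C\delta)\|q\|_0^2$, we find
\[
\sup\|q\|_0\le C\sup(\|v_t\|_0+\|v\|_1)+CD.
\]
Hence $X^2\le C(D^2+DX+\delta X^2)$, and \eqref{EE} follows for small $\delta$.

Step 3. \emph{Existence.}
Choose increasing finite-dimensional spaces $Q_\ell\subset Q$ and
$V_\ell\subset V$, with dense unions, such that $p_0\in Q_\ell$,
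$v_0\in V_\ell$ and $BQ_\ell\subset V_\ell$. We seek $(v,q)$ with values in
$V_\ell\times Q_\ell$ such that $v(0)=v_0$ and
\begin{alignat*}{2}
(v_t,\phi)+(\sigma(U)+G,\nabla\phi)&=(F,\phi)&\quad&(\phi\in V_\ell),\\
(b:\nabla v-g+\ell^{-1}(q-p_0),\psi)_f&=0&&(\psi\in Q_\ell).
\end{alignat*}
The second equation expresses $q$ in terms of $v$. The first is then a linear
Volterra system in $V_\ell$, solvable on $[0,T]$. Its solution has
$v\in W^{2,1}(0,T;V_\ell)$ and $q\in C^1([0,T];Q_\ell)$. The hypothesis at
$t=0$ gives $q(0)=p_0$, and shows that $v_t(0)$ is the $L^2$ projection of
$v_1$ on $V_\ell$.

The test functions $v_t$, $q_t$ and $Bq$ are admissible. Steps 1 and 2
therefore apply, with the additional term $\ell^{-1}\|q_t\|_0^2\ge0$ on the
left of \eqref{id}. So \eqref{EE} holds uniformly in $\ell$. A weak-$*$ limit
solves \eqref{L} for almost every $t$, has $v(0)=v_0$, and satisfies
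\eqref{EE} with essential suprema.

Step 4. \emph{Continuity in time.}
We work on $[0,2T/3]$ with small $\epsilon>0$; the interval $[T/3,T]$ is
treated in the same way with $\epsilon<0$. Write $u^+=u(\cdot+\epsilon)$,
$D_\epsilon u=(u^+-u)/\epsilon$ and $u^\epsilon=D_\epsilon Ju$. Applying
$D_\epsilon$ to \eqref{L}, we see that the regular pair $U^\epsilon$ satisfies
\eqref{D} with
\begin{gather*}
h_\epsilon=D_\epsilon F,\qquad
r_\epsilon=D_\epsilon g-D_\epsilon b:\nabla v^+,\\
H_\epsilon=D_\epsilon G+\begin{cases}
\nabla v^+D_\epsilon M-q^+D_\epsilon b&\text{in }\of,\\
(A\nabla v)^\epsilon-A\nabla v^\epsilon&\text{in }\os .\end{cases}
\end{gather*}
The last expression tends to zero in $L^\infty L^2$, because $A\in CH^2$. Its
time derivative is $(D_\epsilon A)\nabla v^+-A_t\nabla v^\epsilon$, which tends
to zero in $L^1L^2$. Consequently $h_\epsilon$, $H_\epsilon|_{\of}$,
$H_\epsilon|_{\os}$ and $r_\epsilon$ converge to the functions \eqref{hHr} in
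$L^1L^2$, $L^2L^2$, $W^{1,1}L^2$ and $W^{1,1}L^2$, respectively.

Apply \eqref{id} to $U^\epsilon-U^{\epsilon'}$ and let
$\epsilon,\epsilon'\to0$. This difference is bounded in $\E$. Each function
occurring in its $\E$ norm tends to zero in $L^2L^2$, since it is a difference
of time averages of a fixed function. Hence $e\to0$ and $e'\to0$ in $L^1$, and
so $e\to0$ uniformly. The last two terms of $e$ tend to zero uniformly, and
$v^\epsilon$ converges in $CL^2$ and in $CH^1(\of)$. By Korn's inequality,
$v^\epsilon$ is Cauchy in $C^1L^2\cap CH^1$, so $v$ lies in this space.

Equation \eqref{L} now shows that $\psi\mapsto(qb,\nabla B\psi)_f$ is
continuous in time with values in $Q'$. The map from $q(t)$ to this functional
is close to the identity and depends continuously on $t$. Thus $q\in CL^2$.
\end{proof}

\section{Spatial regularity}\label{space}

\begin{proposition}\label{ell}
Let $m\in\{2,3,4\}$ and let $U\in\E$ solve \eqref{L}. If $v,G,g\in CH^{m-1}$
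and $v_t,F\in CH^{m-2}$, then $U\in E^m$ and
\[
\|U\|_{E^m}\le C\sup\big(\|v\|_{m-1}+\|v_t\|_{m-2}+\|F\|_{m-2}
+\|G\|_{m-1}+\|g\|_{m-1}\big).
\]
\end{proposition}

\begin{proof}
For a triple $W=(u,p,\xi)$ in $E'=C([0,T];H^1\times L^2\times H^1)$, put
\[
G_W=\begin{cases}\nabla u\,(M-\nu I)-p(b-I)&\text{in }\of,\\
(A-A_0)\nabla\xi-J(A_t\nabla\xi)&\text{in }\os,\end{cases}
\]
and, with $S$ from Lemma~\ref{staticlem} applied at each time,
\[
\K W=S\big(0,\,G_W,\,(I-b):\nabla u,\,Ju\big).
\]
Let $W$ be the triple associated with $U$. An integration by parts in time
gives $\sigma(U)=\sigma_0(W)+G_W$. Since $v(t)\in V$, we have $\xi=Ju$ on
$\Gamma_0$. Hence \eqref{L} reads
\[
W=W_0+\K W,\qquad W_0=S(F-v_t+1_fv,\,G,\,g,\,0).
\]
We verify the hypotheses of Lemma~\ref{neumann} for $E^m\subset E'$.

Step 1. \emph{The term $W_0$.}
Estimate \eqref{S2} bounds $W_0$ in $C(H^m\times H^{m-1}\times H^m)$. In the
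solid, \eqref{L} gives $F-v_t+\dv G=-\dv J(A\nabla v)$. The time derivative of
this expression is bounded in $CH^{m-3}(\os)$ by $C\sup\|v\|_{m-1}$. By
\eqref{S1} at order $m-1$, the time derivative of the solid component of $W_0$
has the same bound in $CH^{m-1}$. So $W_0\in E^m$, with the asserted bound.

Step 2. \emph{The operator $\K$.}
By \eqref{H2} and \eqref{S2}, $\K$ has norm at most $C\delta$ on $E'$. Now let
$W\in E^m$ be arbitrary. Write $\|W\|_{E^m}=x(W)+y(W)$, where
$y(W)=\sup\|\xi_t\|_{m-1}$. In the solid,
\begin{align*}
\partial_tG_W&=(A-A_0)\nabla\xi_t,\\
\partial_iG_W&=(A-A_0)\nabla\partial_i\xi-J(A_t\nabla\partial_i\xi)
+J(\partial_iA\,\nabla\xi_t),
\end{align*}
where the second identity uses $\partial_iA(0)=0$. Since $m-2\le2$, functions
in $H^2$ are multipliers on $H^{m-2}$. By \eqref{H2}, both right-hand sides are
bounded in $CH^{m-2}$ by $C\delta\|W\|_{E^m}$. The fluid terms are estimated
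directly by \eqref{H2}, and we obtain
\[
\sup\big(\|G_W\|_{m-1}+\|\partial_tG_W\|_{m-2,s}
+\|(I-b):\nabla u\|_{m-1}+\|Ju\|_m\big)\le C\delta\|W\|_{E^m}.
\]
Apply \eqref{S2} at order $m$, and apply \eqref{S1} at order $m-1$ to the time
derivative. This yields
\[
x(\K W)\le C\delta\|W\|_{E^m},\qquad
y(\K W)\le Cx(W)+C\delta\|W\|_{E^m}.
\]
Thus $\|\K\|\le C$ and $\|\K^2\|\le C\delta$ on $E^m$, and Lemma~\ref{neumann}
applies.
\end{proof}

\section{Higher time derivatives}\label{time}

For $k=0,1,2$ set
\[
i_k(U)=\sum_{n\le k}\|\partial_t^nv(0)\|_{k+1-n}
+\sum_{n<k}\|\partial_t^nq(0)\|_{k-n}.
\]
Then $i_k(U)\le C\|U\|_{X^k}$, and $i_{k-1}(U)=0$ implies $i_k(JU)=0$. We say
that $U^*=(v^*,q^*)\in X^k$ \emph{fits} $d\in Y^k$ \emph{to order $k$} if, for
$0\le n\le k$, we have $\partial_t^nv^*(0)\in V$ and $U^*$ satisfies at $t=0$
the two equations of \eqref{L} differentiated $n$ times.

\begin{proposition}\label{lin}
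Let $k\in\{0,1,2\}$ and suppose that $U^*\in X^k$ fits $d\in Y^k$ to order $k$.
Then \eqref{L} has a solution $U\in X^k$ with $i_k(U-U^*)=0$ and
\[
\|U\|_{X^k}\le C\big(\|d\|_{Y^k}+\|U^*\|_{X^k}\big).
\]
\end{proposition}

\begin{proof}
For $k=0$, combine Propositions \ref{energyprop} and \ref{ell} with $m=2$. Let
$k\in\{1,2\}$ and assume the result for $k-1$.

Step 1. \emph{The commutator.}
Let $U$ satisfy $U_t\in X^{k-1}$ and $i_k(U)<\infty$. Then
$\partial_t\sigma(U)=\sigma(U_t)+\sigma'(U)$, where
\[
\sigma'(U)=\nabla v\,M_t-qb_t\ \text{ in }\of,\qquad
\sigma'(U)=A_0\nabla v(0)+J(A_t\nabla v)\ \text{ in }\os .
\]
Put $\CC U=(0,\sigma'(U),-b_t:\nabla v)$. The pair $U$ solves \eqref{L} with
data $d$ if and only if it does so at $t=0$ and $U_t$ solves \eqref{L} with
data $d_t+\CC U$. We claim that
\begin{equation}\label{comm}
\|\CC U\|_{Y^{k-1}}\le C\rho,\qquad
\rho=i_k(U)+\delta\|U_t\|_{X^{k-1}} .
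\end{equation}
Indeed, $U=U(0)+JU_t$ and $\sqrt T\le\delta$, so \eqref{Xk} gives
\[
|\nabla v|_{k,f}+|q|'_k+\delta\sup\big([q]_k+[\nabla v]_k\big)\le C\rho .
\]
By \eqref{prod} and \eqref{H2}, in the fluid
\begin{align*}
|b_t:\nabla v|_k+|\sigma'(U)|'_{k,f}&\le C(|\nabla v|_{k,f}+|q|'_k)\le C\rho,\\
\|\partial_t^k\sigma'(U)\|_{L^2L^2,f}
&\le C\sqrt T\sup([\nabla v]_{k,f}+[q]_k)\le C\rho .
\end{align*}
In the solid, the bound $[A]_2(0)\le K$ gives
$[\sigma'(U)]_{k,s}(0)\le Ci_k(U)$. Therefore
\[
|\sigma'(U)|_{k,s}\le Ci_k(U)+C\int_0^T[A_t]_2[\nabla v]_{k,s}\le C\rho .
\]
This proves \eqref{comm}.

Step 2. \emph{Solving for $U_t$.}
The pair $U^*_t$ fits $d_t+\CC U^*$ to order $k-1$. By the induction hypothesis
and \eqref{comm}, there is a solution $U^*_t+U^{(0)}$ for these data with
\[
i_{k-1}(U^{(0)})=0,\qquad
\|U^{(0)}\|_{X^{k-1}}\le C(\|d\|_{Y^k}+\|U^*\|_{X^k}).
\]
Suppose that $U^{(j)}\in X^{k-1}$ is given, with $i_{k-1}(U^{(j)})=0$. Then
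$i_k(JU^{(j)})=0$, so the zero pair fits $\CC JU^{(j)}$ to order $k-1$. Let
$U^{(j+1)}$ be a solution for these data given by the induction hypothesis. By
\eqref{comm},
\[
i_{k-1}(U^{(j+1)})=0,\qquad
\|U^{(j+1)}\|_{X^{k-1}}\le C\delta\|U^{(j)}\|_{X^{k-1}} .
\]
For small $\delta$ the series $\sum_{j\ge0}U^{(j)}$ converges in $X^{k-1}$.
Define
\[
U=U^*+J\sum_{j\ge0}U^{(j)} .
\]
Then $U_t$ solves \eqref{L} with data $d_t+\CC U$, and $i_k(U-U^*)=0$. In
particular $(v,v_t,q)(0)=(v^*,v^*_t,q^*)(0)$, so \eqref{L} holds at $t=0$.
Hence $U$ solves \eqref{L} with data $d$.

Step 3. The bound on $U_t$ in $X^{k-1}$ controls $v_t$ in $CH^k$ and
$v=v^*(0)+Jv_t$ in $CH^{k+1}$. Proposition~\ref{ell} with $m=k+2$ gives the
remaining bound, in $E^{k+2}$.
\end{proof}

\section{Existence for \eqref{nsl}}\label{exist}

From now on $C$ depends only on the data of Theorem~\ref{main}, and $C_R$
depends also on a radius $R$. We extend $f_f$ in space to an element of
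$H^3((0,\bar T)\times\R^3)$.

\medskip\noindent
Step 1. \emph{A pair with the prescribed initial values.}
Extend the restrictions of $w_j$ and $q_j$ to each phase to $\R^3$. Let
$\Lambda=(1-\Delta)^{1/2}$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near
$0$. Put $R_j(t)=\frac{t^j}{j!}\chi(t\Lambda)$, and define
\begin{gather*}
v^*=\sum_{j=0}^2R_jw_j+\frac{t^3}{6}e^{t\Delta}w_3,\qquad
q^*=\sum_{j=0}^2R_jq_j\qquad\text{in }\of,\\
v^*=\partial_t\sum_{j=0}^3R_{j+1}w_j\qquad\text{in }\os .
\end{gather*}
By Plancherel's theorem, $\partial_t^nR_j$ maps $H^s(\R^3)$ to $CH^{s+j-n}$.
Likewise, for $n\le3$ the $n$th time derivative of the heat term is in
$CH^{6-2n}$, and the third is also in $L^2H^1$. By \eqref{jets},
$U^*=(v^*,q^*)\in X^2$ and $\|U^*\|_{X^2}\le C$. Moreover
$\partial_t^nv^*(0)=w_n$ for $n\le3$, and $\partial_t^nq^*(0)=q_n$ for $n\le2$.

\medskip\noindent
Step 2. \emph{The map.}
Let
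\[
\mathcal B=\{u:\ \|u\|_{(2)}\le R,\ \ \partial_t^nu(0)=w_n\ (n=0,1,2)\}.
\]
For large $R$ this set contains $v^*$. By weak-$*$ compactness it is complete
for the distance $\|u-\tilde u\|_{(0)}$. For $u\in\mathcal B$ let
$\eta=\mathrm{Id}+Ju$ and
\begin{equation}\label{coef}
b=\operatorname{Cof}\nabla\eta,\qquad M=\nu b^Tb,\qquad A=P'(\nabla\eta).
\end{equation}
These are polynomials in $\nabla\eta$. The value $\kappa_2(0)$ is determined by
$w_0,w_1,w_2$; this fixes $K$, and hence $\delta$, independently of $R$. By
\eqref{prod}, $\kappa_3\le C_R(1+[\nabla u]_{3,f})$. Thus
$\int_0^T\kappa_3\le C_R\sqrt T$, and \eqref{H} holds when $T$ is small in
terms of $R$.

Define $F$ from this $\eta$ as in Section~\ref{lagr}. The displacement
$Ju|_{\of}$ extends to $\R^3$ with $H^4$ norm at most $CR\sqrt T$. For small
$T$ the extension has Lipschitz constant at most $\frac14$, so $\eta|_{\of}$
is the restriction of a bi-Lipschitz map. The space-time derivatives of $\eta$
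of orders one and two are bounded by $C_R$ in $L^\infty$, and those of order
three in $L^2$. The chain rule and a change of variables give
\begin{equation}\label{chain}
[\varphi\circ\eta]_{k,f}\le C_R[\varphi]_k\qquad(k\le3),
\end{equation}
where the norm on the right is taken over $\R^3$. Since $[F]_2(0)$ is
determined by the data,
\[
|F|_2\le[F]_2(0)+\int_0^T[F]_3\le C+C_R\sqrt T\le C+1
\]
for small $T$.

Consider \eqref{L} with the coefficients \eqref{coef} and data $(F,0,0)$.
Because $P(I)=0$, we have
\begin{equation}\label{PJ}
P(\nabla\eta)=J\big(P'(\nabla\eta)\nabla u\big).
\end{equation}
Also $u$ and $v^*$ have the same derivatives at $t=0$ up to order two. The
statement that $U^*$ fits $(F,0,0)$ to order two is therefore exactly the
compatibility of the data. Proposition~\ref{lin} provides a solution
$U=(v,q)$ with
\begin{equation}\label{ball}
i_2(U-U^*)=0,\qquad \|U\|_{X^2}\le C,
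\end{equation}
and $C$ is \emph{independent of $R$}. This solution is unique by \eqref{EE}.
We set $\Phi(u)=v$. Choosing first $R$ large and then $T$ small, we obtain
$\Phi(\mathcal B)\subset\mathcal B$.

\medskip\noindent
Step 3. \emph{Contraction.}
Let $u,\tilde u\in\mathcal B$, and mark with a tilde the objects associated
with $\tilde u$. The difference $U-\tilde U$ is a regular solution of
\eqref{L}, with the coefficients of $u$ and the data
\begin{gather*}
d=\big(F-\tilde F,\ G,\ -(b-\tilde b):\nabla\tilde v\big),\\
G=\begin{cases}\nabla\tilde v\,(M-\tilde M)-\tilde q\,(b-\tilde b)
&\text{in }\of,\\
J\big((A-\tilde A)\nabla\tilde v\big)&\text{in }\os .\end{cases}
\end{gather*}
Both $v-\tilde v$ and $v_t-\tilde v_t$ vanish at $t=0$. Propositions
\ref{energyprop} and \ref{ell} with $m=2$ give
\begin{equation}\label{diff}
\|U-\tilde U\|_{X^0}\le C\|d\|_{Y^0}.
\end{equation}

Put $\zeta=J(u-\tilde u)$ and $\omega=\|u-\tilde u\|_{(0)}$. Then
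$\sup[\zeta]_2\le\omega$ and $|\nabla\zeta|_{1,f}\le\sqrt T\omega$. Each of
$M-\tilde M$, $b-\tilde b$ and $A-\tilde A$ has the form $\beta\nabla\zeta$,
where $\beta$ is a polynomial in $\nabla\eta$ and $\nabla\tilde\eta$, so that
$|\beta|_2\le C_R$. In the fluid, $F-\tilde F=\gamma\zeta$ with
\[
\gamma=\int_0^1(\nabla f_f)\circ(\tilde\eta+\theta\zeta)\,d\theta,
\]
and $[\gamma]_2\le C_R[f_f]_3$ by \eqref{chain}. In the solid $F=\tilde F$.
Hence \eqref{prod} gives
\[
|M-\tilde M|_1+|b-\tilde b|_1+\int_0^T[A-\tilde A]_1+|F-\tilde F|_0
\le C_R\sqrt T\omega .
\]
By \eqref{ball},
\begin{equation}\label{second}
|\nabla\tilde v|_{2,f}+|\tilde q|'_2
+\sup\big([\tilde q]_2+[\nabla\tilde v]_2\big)\le C .
\end{equation}
We apply \eqref{prod} to each term of $d$, taking the factor from
\eqref{second} as the multiplier, and use
$\|G_t\|_{L^2L^2,f}\le\sqrt T\sup[G]_{1,f}$. This gives
$\|d\|_{Y^0}\le C_R\sqrt T\omega$. By \eqref{diff},
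\begin{equation}\label{contr}
\|v-\tilde v\|_{(0)}\le C_R\sqrt T\,\|u-\tilde u\|_{(0)} .
\end{equation}

\medskip\noindent
Step 4. \emph{The solution.}
For small $T$, the map $\Phi$ has a fixed point $v$. By \eqref{PJ} the
corresponding pair $(v,q)$ solves \eqref{nsl}, and by \eqref{ball} it lies in
$X^2$, hence in $Z_T$. The displacement $Jv(t)$ belongs to $V$, and
$\|Jv(t)\|_3\le RT$. Extended by zero, it is Lipschitz on $\R^3$ with constant
less than $1$ if $T$ is small. So $\eta(t)$ is a bi-Lipschitz homeomorphism of
$\R^3$ that fixes every point outside $\Omega$, and it maps $\overline\Omega$
onto itself. In particular, the extension chosen for $f_f$ plays no role. This
proves all of Theorem~\ref{main} except uniqueness.

\section{Uniqueness for \eqref{nsl}}\label{unique}

Let $U$ be the solution just constructed, and let $\tilde U\in Z_T$ be another
solution. We first show that $z=v_t(0)-\tilde v_t(0)$ vanishes. We have
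$z\in V$, and the time derivative of \eqref{nsl.b} gives $\dv z=0$ in $\of$.
Equation \eqref{nsl.a} at $t=0$ gives
\[
(z,\phi)=(q(0)-\tilde q(0),\dv\phi)_f\qquad(\phi\in V).
\]
Taking $\phi=z$, we get $z=0$.

Let $t_0$ be the largest time such that $v=\tilde v$ on $[0,t_0]$, and suppose
that $t_0<T$. We repeat Step 3 of Section~\ref{exist} on $[0,t_1]$, for $t_1$
slightly larger than $t_0$, with $u=v$ and $\tilde u=\tilde v$. Estimate
\eqref{diff} needs \eqref{H} only for the coefficients of $v$. By \eqref{ZT},
$\|\tilde v\|_{(2)}$ and the left side of \eqref{second} are finite. Since
$\tilde\eta\in CH^4(\of)$ agrees with $\eta$ up to time $t_0$, its extended
displacement has Lipschitz constant at most $\frac12$ up to time $t_1$, so
\eqref{chain} remains available.

The data $d$ and the function $\zeta$ vanish on $[0,t_0]$. All time integrals
in the estimate of $d$ therefore extend over $[t_0,t_1]$ only, and
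\eqref{contr} becomes
\[
\|v-\tilde v\|_{(0)}\le C'\sqrt{t_1-t_0}\,\|v-\tilde v\|_{(0)}
\qquad\text{on }[0,t_1],
\]
with $C'$ independent of $t_1$. For $t_1$ close to $t_0$ this contradicts the
definition of $t_0$. Thus $v=\tilde v$ on $[0,T]$. Then $d=0$, and
\eqref{diff} gives $q=\tilde q$. This completes the proof of
Theorem~\ref{main}.\qed

\section{The initial data of Coutand and Shkoller}\label{data}

It remains to check that the hypotheses of \cite[Theorem~5.1]{CS06} imply
ours. There $f_f=f_s=f$, with $\partial_t^nf\in L^2(0,\bar T;H^{3-n}(\Omega))$
for $n\le3$; that is, $f\in H^3((0,\bar T)\times\Omega)$. The velocity
$u_0\in V$ is $H^6$ in each phase and divergence-free in $\of$. The statement
introduces
\[
w_1\in V\cap H^4,\qquad w_2\in V\cap H^2(\of)\cap H^4(\os),\qquad
q_0,q_1\in H^3,\qquad q_2\in H^1,
\]
and these have the regularity required in \eqref{jets}. We verify the
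equations in turn.

\emph{Momentum.} In each phase, $w_1$ and $w_2$ are defined there by the
momentum equation and its first time derivative at $t=0$. The stresses
$\partial_t^n\Sigma(0)$, $n\le2$, are $H^1$ in each phase. We may therefore
define $w_3\in L^2$ in each phase by the second time derivative.

\emph{Traction.} For $n=0,1,2$, the boundary value on $\Gamma_0$ that defines
$q_n$ is the normal component of the continuity condition for
$\partial_t^n\Sigma(0)N$. The tangential components are assumed in
\cite[(5.2a)--(5.2c)]{CS06}. Hence \eqref{nsl.a} and its first two time
derivatives hold at $t=0$ in all of $\Omega$.

\emph{Constraint.} We have $\dv u_0=0$ in $\of$. Take the divergence of the
definitions of $w_1$ and $w_2$, and insert the Poisson equations that define
$q_0$ and $q_1$. The result is
\[
\dv w_1=-b_t(0):\nabla u_0,\qquad
\dv w_2=-2b_t(0):\nabla w_1-b_{tt}(0):\nabla u_0 .
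\]
These are the first two time derivatives of \eqref{nsl.b} at $t=0$.

The data are thus compatible, and Theorem~\ref{main} gives
\cite[Theorem~5.1]{CS06}.

Theorem~12.1 of \cite{CS06} allows a separate force in the solid and lowers the
regularity there to $u_0\in H^3(\os)$, $f_s(0)\in H^2(\os)$ and
$\partial_tf_s(0)\in H^1(\os)$. In the solid we then have
\[
w_1=f_s(0)\in H^2,\qquad
w_2=\partial_tf_s(0)+\dv(A_0\nabla u_0)\in H^1,\qquad w_3\in L^2 .
\]
This is exactly what \eqref{jets} requires, and the verification above is
unchanged. So Theorem~\ref{main} contains that theorem as well.

\end{document}
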